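\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{framed}

\newtheorem{axiom}{Axiom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{A Short Proof of the Fixed Point Theorem\\ for Non-Monotonic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the least fixed point theorem of \'Esik and Rondogiannis for functions
that preserve a family of preorderings on a complete lattice. The proof works directly from the
four original axioms. Its one construction produces, from an arbitrary set at each level, an
element that is an infimum at all levels simultaneously. When the sets are the pre-fixed points of
the respective levels, Tarski's classical argument shows that this element is the least fixed point.
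The function is never iterated, and the completeness of the lexicographic ordering is not needed.
\end{abstract}

\section{Introduction}
Negation makes the immediate consequence operator of a logic program non-monotonic, and so puts it
beyond the reach of the Knaster-Tarski theorem~\cite{Tar55}. Rondogiannis and Wadge~\cite{RW05}
showed that, over an infinite-valued logic, the operator nevertheless has a least fixed point with
respect to an ordering that compares interpretations level by level. \'Esik and
Rondogiannis~\cite{ER15} found the abstract form of this result. They considered a complete lattice
with preorderings $\sqsubseteq_\alpha$, indexed by ordinals and subject to four axioms, and proved
that every function preserving all the $\sqsubseteq_\alpha$ has a least pre-fixed point, which is a
fixed point, in the induced lexicographic ordering $\sqsubseteq$. Their theorem has since provided a
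semantics for higher-order logic programs with negation~\cite{CER14}.

The original proof nests one transfinite iteration inside another and rests on a preparatory theory
of slices and compatible sequences. Later approaches first pass to a different structure, either an
inverse limit~\cite{Esi15} or a lattice whose own ordering is the lexicographic
one~\cite{CCR20,Cha20}. We discuss them in Section~\ref{related}.

The aim of this paper is to show that neither the nested iteration nor the change of structure is
necessary. Tarski takes the infimum of the pre-fixed points of $f$, and his argument depends on
their being closed under $f$. For $\sqsubseteq$ this closure fails. It does hold for each of the sets
$\{z : f(z)\sqsubseteq_\alpha z\}$, but these vary with $\alpha$. Our observation is that the
variation costs nothing: an element can be chosen to be an infimum of a \emph{different} set at every
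level, and no relation between the sets is required. In summary:
\begin{itemize}
\item We prove the theorem of~\cite{ER15} under exactly its original hypotheses. The whole proof
      consists of Lemma~\ref{lex}, Lemma~\ref{infima} and the two paragraphs that follow the statement of
      Theorem~\ref{main}, and it invokes no earlier result.
\item The proof has one recursion and two inductions, none of which distinguishes successor from
      limit ordinals. The recursion is independent of any property of the function.
\item The other main result of~\cite{ER15}, that $\sqsubseteq$ is a complete lattice ordering,
      follows from the same two lemmas in a few lines.
\end{itemize}
Section~\ref{axioms} recalls the axioms, and Section~\ref{construction} constructs the simultaneous
infima. Section~\ref{fixed} proves the fixed point theorem and Section~\ref{lattice} the lattice
theorem. Section~\ref{related} compares the proof with earlier ones, and Section~\ref{conclusions}
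concludes.

\section{The Axioms and a Consequence}\label{axioms}
We use the setting and notation of~\cite{ER15}. Let $(L,\leq)$ be a complete lattice with supremum
operation $\bigvee$, let $\kappa>0$ be an ordinal, and let a preordering $\sqsubseteq_\alpha$ of $L$ be
given for each $\alpha<\kappa$. Write $x=_\alpha y$ if $x\sqsubseteq_\alpha y$ and
$y\sqsubseteq_\alpha x$, and write $x\sqsubset_\alpha y$ if only the first of these holds. The relation
$x\sqsubseteq y$ means that $x=y$ or $x\sqsubset_\alpha y$ for some $\alpha<\kappa$. A comparison with
a set, as in $X\sqsubseteq_\alpha y$, is meant for all its elements. Finally, put
\[
(x]_\alpha=\{y\in L : x=_\beta y \mbox{ for all } \beta<\alpha\}.
\]
For fixed $\alpha$ these sets partition $L$, so $y\in(x]_\alpha$ iff $(y]_\alpha=(x]_\alpha$.

\begin{definition}
The structure above is a \emph{model} if it satisfies the following axioms for all $\alpha<\kappa$.
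\end{definition}
\begin{framed}
\begin{axiom}\label{ax1}
If $x\sqsubseteq_\alpha y$, then $x=_\beta y$ for all $\beta<\alpha$.
\end{axiom}
\begin{axiom}\label{ax2}
If $x=_\beta y$ for all $\beta<\kappa$, then $x=y$.
\end{axiom}
\begin{axiom}\label{ax3}
For each $x\in L$ and each, possibly empty, $X\subseteq(x]_\alpha$, there is $y\in(x]_\alpha$ with
$X\sqsubseteq_\alpha y$ such that every $z\in(x]_\alpha$ with $X\sqsubseteq_\alpha z$ satisfies both
$y\sqsubseteq_\alpha z$ and $y\leq z$.
\end{axiom}
\begin{axiom}\label{ax4}
If $X\subseteq L$ is nonempty and $X=_\alpha y$, then $\bigvee X=_\alpha y$.
\end{axiom}
\end{framed}

The element $y$ of Axiom~\ref{ax3} is unique because $\leq$ is antisymmetric. It is written
$\bigsqcup_\alpha X$, the set $(x]_\alpha$ being understood. From now on $L$ is a model.

The relation $\sqsubseteq$ is a partial order. Indeed, each $\sqsubset_\alpha$ is irreflexive, and by
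Axiom~\ref{ax1}, $x\sqsubset_\alpha y\sqsubset_\beta z$ implies $x\sqsubset_{\min\{\alpha,\beta\}}z$.
We will only use $\sqsubseteq$ through the following description.

\begin{lemma}\label{lex}
$x\sqsubseteq y$ iff $x\sqsubseteq_\alpha y$ for every $\alpha<\kappa$ such that $y\in(x]_\alpha$.
\end{lemma}
\begin{proof}
Both sides hold if $x=y$. Otherwise, by Axiom~\ref{ax2}, there is a least $\delta$ with
$x\neq_\delta y$. Then $y\in(x]_\alpha$ iff $\alpha\leq\delta$, so the right side says that
$x\sqsubset_\delta y$. So does the left side, since by Axiom~\ref{ax1} the relation
$x\sqsubset_\alpha y$ can only hold for $\alpha=\delta$.
\end{proof}

\section{Simultaneous Infima}\label{construction}
In this section we carry out the only construction of the paper. It involves sets rather than functions.

\begin{definition}\label{def-inf}
An element $x$ is an \emph{$\alpha$-infimum} of $Z\subseteq L$ if:
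\begin{enumerate}
\item[(a)] $x\sqsubseteq_\alpha Z\cap(x]_\alpha$, and
\item[(b)] $y\sqsubseteq_\alpha x$ whenever $y\in(x]_\alpha$ and $y\sqsubseteq_\alpha Z\cap(x]_\alpha$.
\end{enumerate}
\end{definition}

By Axiom~\ref{ax1}, $x'=_\alpha x$ implies $(x']_\alpha=(x]_\alpha$. Hence, if $x$ is an
$\alpha$-infimum of $Z$, then so is every $x'=_\alpha x$.

\begin{lemma}\label{infima}
For any family $(Z_\alpha)_{\alpha<\kappa}$ of subsets of $L$, there is an $x\in L$ which, for every
$\alpha<\kappa$, is an $\alpha$-infimum of $Z_\alpha$.
\end{lemma}
\begin{proof}
Define $u_\alpha$ for $\alpha\leq\kappa$, and $x_\alpha\in(u_\alpha]_\alpha$ for $\alpha<\kappa$, by the recursion
\[
u_\alpha=\bigvee_{\beta<\alpha}x_\beta,\qquad
x_\alpha=\bigsqcup\nolimits_\alpha\{y\in(u_\alpha]_\alpha : y\sqsubseteq_\alpha Z_\alpha\cap(u_\alpha]_\alpha\}.
\]
Every element of $Z_\alpha\cap(u_\alpha]_\alpha$ is a $\sqsubseteq_\alpha$-upper bound of the set in
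braces, so by Axiom~\ref{ax3}, $x_\alpha$ is an $\alpha$-infimum of $Z_\alpha$. Every
$w=_\alpha x_\alpha$ is also such an upper bound in $(u_\alpha]_\alpha$, so the same axiom gives
\begin{equation}\label{least}
w=_\alpha x_\alpha \quad\Longrightarrow\quad x_\alpha\leq w.
\end{equation}

We show by induction on $\alpha\leq\kappa$ that $u_\alpha=_\beta x_\beta$ for all $\beta<\alpha$.
Whenever $\beta<\gamma<\alpha$, we have $x_\gamma=_\beta u_\gamma=_\beta x_\beta$, by
$x_\gamma\in(u_\gamma]_\gamma$ and the induction hypothesis, and therefore $x_\beta\leq x_\gamma$
by~(\ref{least}). Thus $(x_\gamma)_{\gamma<\alpha}$ is $\leq$-increasing, and for each $\beta<\alpha$,
Axiom~\ref{ax4} yields
\[
u_\alpha=\bigvee_{\beta\leq\gamma<\alpha}x_\gamma=_\beta x_\beta .
\]
In particular $x=u_\kappa$ satisfies $x=_\alpha x_\alpha$ for every $\alpha<\kappa$, so it is an
$\alpha$-infimum of $Z_\alpha$.
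\end{proof}

\section{The Fixed Point Theorem}\label{fixed}
We now apply Lemma~\ref{infima} to the pre-fixed points of the individual levels. The result is
Theorem~6.6 of~\cite{ER15}.

\begin{definition}
A function $f:L\to L$ is \emph{$\alpha$-monotonic} if $x\sqsubseteq_\alpha y$ implies
$f(x)\sqsubseteq_\alpha f(y)$. A \emph{pre-fixed point} of $f$ is an element $z$ with $f(z)\sqsubseteq z$.
\end{definition}

\begin{theorem}\label{main}
Let $L$ be a model and let $f:L\to L$ be $\alpha$-monotonic for every $\alpha<\kappa$. Then $f$ has a
$\sqsubseteq$-least pre-fixed point, and this element is also the $\sqsubseteq$-least fixed point of $f$.
\end{theorem}
\begin{proof}
Let $Z_\alpha=\{z\in L: f(z)\sqsubseteq_\alpha z\}$, and let $x$ be given by Lemma~\ref{infima}.
We first prove $f(x)=_\alpha x$ by induction on $\alpha$. The induction hypothesis says that
$f(x)\in(x]_\alpha$. For each $z\in Z_\alpha\cap(x]_\alpha$ we have $x\sqsubseteq_\alpha z$ by~(a), hence
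$f(x)\sqsubseteq_\alpha f(z)\sqsubseteq_\alpha z$. So $f(x)\sqsubseteq_\alpha x$ by~(b). Applying $f$
gives $f(x)\in Z_\alpha$, and then $x\sqsubseteq_\alpha f(x)$ by~(a). This completes the induction, and
$f(x)=x$ by Axiom~\ref{ax2}.

Now let $f(z)\sqsubseteq z$, and consider any $\alpha<\kappa$ with $z\in(x]_\alpha$. Since $f$ preserves
each $=_\beta$, we have $f(z)=_\beta f(x)=x=_\beta z$ for all $\beta<\alpha$. Lemma~\ref{lex} therefore
gives $f(z)\sqsubseteq_\alpha z$, that is, $z\in Z_\alpha$, and so $x\sqsubseteq_\alpha z$ by~(a).
By Lemma~\ref{lex} again, $x\sqsubseteq z$. As every fixed point is a pre-fixed point, $x$ is the least
element of both sets.
\end{proof}

When $\kappa=1$ and $\sqsubseteq_0$ is $\leq$, the element $x$ is $\bigwedge\{z:f(z)\leq z\}$, and the
proof reduces to Tarski's. The next example shows why, in general, we use the sets $Z_\alpha$ instead
of the set of pre-fixed points.

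\begin{example}
Let $\kappa=2$ and $L=\{0,1\}^2$, with $\leq$ the pointwise ordering. Let $(a,b)\sqsubseteq_0(a',b')$
iff $a\leq a'$, and let $(a,b)\sqsubseteq_1(a',b')$ iff $a=a'$ and $b\leq b'$. This is a model, and
$f(a,b)=(0,1-a)$ is both $0$-monotonic and $1$-monotonic. The element $(1,0)$ is a pre-fixed point,
but its image $(0,0)$ is not. In contrast, $Z_0=L$ and $Z_1=\{(0,1)\}$ are closed under $f$. The
construction gives $x_0=(0,0)$ and then the fixed point $x=x_1=(0,1)$.
\end{example}

\section{The Lattice Theorem}\label{lattice}
The following result, Theorem~4.2 of~\cite{ER15}, was not used above. It is the case of
Lemma~\ref{infima} in which the family is constant.

\begin{theorem}\label{complete}
$(L,\sqsubseteq)$ is a complete lattice.
\end{theorem}
\begin{proof}
Given $Z\subseteq L$, apply Lemma~\ref{infima} with $Z_\alpha=Z$ for all $\alpha$. By~(a) and
Lemma~\ref{lex}, the resulting $x$ satisfies $x\sqsubseteq Z$. Let $y\sqsubseteq Z$. Whenever
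$y\in(x]_\alpha$, Lemma~\ref{lex} gives $y\sqsubseteq_\alpha Z\cap(x]_\alpha$, so
$y\sqsubseteq_\alpha x$ by~(b). Hence $y\sqsubseteq x$. Thus every subset has an infimum with respect
to $\sqsubseteq$.
\end{proof}

\section{Related Work}\label{related}
Both theorems are due to \'Esik and Rondogiannis~\cite{ER15}. Two ingredients of Lemma~\ref{infima}
also come from their paper: starting each level from the $\leq$-supremum of the earlier stages, and
applying Axiom~\ref{ax4} to a tail of that supremum. In their proof, however, stage $\alpha$ is obtained
by iterating $f$ transfinitely. The analysis of that iteration (their Lemma~6.2) takes four inductions
and a cardinality argument. The iteration is only defined from a point $y$ with
$y\sqsubseteq_\alpha f(y)$, so this condition must be maintained during the outer recursion. That and
the proof of leastness take two more inductions, with separate successor and limit cases, supported by
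the lemmas on compatible sequences. Our stages are defined for arbitrary sets, so there is no such
condition to maintain. The longer proof does give something that ours does not: an iteration scheme,
which needs only $\omega$ steps per level for $\alpha$-continuous functions.

\'Esik~\cite{Esi15} derived both theorems from a representation of models as inverse limits of complete
lattices. That proof needs the representation theorem, and it assumes two further axioms, one of which
fails in some models of Axioms~1--4 (see~\cite[Section~5.4]{ER15}).

The closest work is that of Charalambidis, Chatziagapis and Rondogiannis~\cite{CCR20}, who simplified
and extended the theory by introducing lexicographic lattice structures, and the thesis of
Chatziagapis~\cite{Cha20}, which replaces their constructive proof by a simpler, non-constructive one.
The idea of a non-constructive proof in this area should therefore be credited to~\cite{Cha20}. In
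these works the lexicographic ordering is itself the lattice ordering. To obtain Theorem~\ref{main}
from them, one must first show that a model is such a structure, which includes proving
Theorem~\ref{complete}, and only then begin the fixed point argument. Here the single construction
that proves Theorem~\ref{complete}, run with sets that depend on the level, already produces the
fixed point, and only Tarski's verification remains. We have had access only to the abstracts
of~\cite{CCR20,Cha20}, so this comparison concerns the overall route from the axioms to the theorem
and not the individual steps of their proofs.

Finally, the first paragraph of the proof of Theorem~\ref{main} is Tarski's argument~\cite{Tar55},
read in a preorder. The sets $(x]_\alpha$ behave like balls in an ultrametric space, and finding a point
in a nested family of balls is a standard technique of ultrametric fixed point theory~\cite{PR00}.
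What we believe to be new is Lemma~\ref{infima} for arbitrary families, and its application to the
sets $\{z:f(z)\sqsubseteq_\alpha z\}$.

\section{Conclusions}\label{conclusions}
We have reduced the fixed point theorem of~\cite{ER15} to the existence of simultaneous infima, followed
by Tarski's argument at each level. The proof also shows how little of the lattice $(L,\leq)$ is involved.
The only $\leq$-suprema formed are those of the well-ordered chains in Lemma~\ref{infima}, and
Axiom~\ref{ax4} is applied only to such chains. Both theorems therefore remain true when $(L,\leq)$ is
merely a partial order in which every chain, including the empty one, has a supremum, and
Axiom~\ref{ax4} is assumed only for nonempty chains.

\end{document}
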